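\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\newtheorem{corollaryA}[theoremA]{Corollary}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frn}{\mathfrak n}
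\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Syz}{\operatorname{Syz}}

\begin{document}

\title{Positivity and Uniform Regularity of Ideal Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Castelnuovo--Mumford regularity of an ideal is hard to predict from
its geometry, and in the worst case it is doubly exponential in the
number of variables (\cite{MM}, \cite{BS}, \cite{BM}). High powers
behave better. For a homogeneous ideal their regularity is eventually
linear (\cite{CHT}, \cite{Kod}). For an ideal sheaf, Cutkosky, Ein and
Lazarsfeld \cite{CEL} identified the rate of growth with a positivity
threshold, the $s$-invariant. They also exhibited ideals with fixed
$s$-invariant and arbitrarily large regularity, which suggests that
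this invariant sees nothing but the limit.

We show here that the picture changes once one passes to the integral
closure. For an integrally closed ideal, and in particular for the
ideal of any reduced subscheme, the $s$-invariant determines the
regularity of \textit{every} power up to an error which is itself
bounded in terms of the $s$-invariant. We also find the order of
magnitude of the largest possible error.

To state the results, let $X \subseteq \PP^N$ be a variety (reduced and
irreducible, but possibly singular) of dimension $n \ge 1$ and degree
$\delta$, over an algebraically closed field $K$ of any characteristic.
Write $H$ for the hyperplane class. Let $\JJ \subseteq \OO_X$ be a
non-zero ideal sheaf, and let $\nu : W = \Bl_{\JJ}(X) \lra X$ be its
blow-up, with exceptional divisor $F$. Put
\begin{align*}
 s(\JJ) \ &= \ \min \{\, t \ge 0 \mid t\,\nu^*H - F \text{ is nef}\,\},\\
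 d(\JJ) \ &= \ \min \{\, d \in \ZZ \mid \JJ(d) \text{ is globally generated}\,\}.
\end{align*}
Theorem B of \cite{CEL} asserts, for non-singular $X$, that
\[ \lim_{p\to\infty} \frac{\reg(\JJ^p)}{p} \ = \
   \lim_{p\to\infty} \frac{d(\JJ^p)}{p} \ = \ s(\JJ). \]
Niu \cite{Niu1} sharpened this to
$s(\JJ)p \le \reg(\JJ^p) \le s(\JJ)p + e$, and proved the same for the
integral closures $\overline{\JJ^p}$. His constant $e$ depends on $\JJ$
and is ineffective, since it comes from Fujita's vanishing theorem. He
later showed that $\reg(\JJ^p)$ is eventually linear when
$s(\JJ) = d(\JJ)$ \cite{Niu2}. Effective estimates are available for
larger slopes. Thus Trung and Zhu \cite{TZ} recently bounded
$\reg \overline{I^p} - \rho p$, for a homogeneous ideal $I$, by a doubly
exponential expression in the degrees of its generators, where $\rho$ is
the least degree in which a reduction of $I$ is generated. The integer
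$\rho$ can exceed the $s$-invariant, which may be irrational
(\cite{Cut}, \cite{CEL}).

Our main result has the exact slope, and an error term involving no
invariant of $\JJ$ other than that slope.

\begin{theoremA} \label{Main}
There is an absolute constant $c$ with the following property. Let
$s = s(\JJ)$ and $s_+ = \max\{1,s\}$, and let $p \ge 1$.
\begin{enumerate}
\item[(i).] For every $\JJ$,
\[ sp \ \le \ d\big(\overline{\JJ^p}\big) \ \le \ \reg\big(\overline{\JJ^p}\big)
   \ \le \ sp + (2\delta s_+)^{2^{cN}}. \]
\item[(ii).] If $\JJ$ is integrally closed, then
\[ sp \ \le \ d(\JJ^p) \ \le \ \reg(\JJ^p) \ \le \ sp + (2\delta s_+)^{2^{cN}}. \]
\item[(iii).] For arbitrary $\JJ$, the inequalities in (ii) hold with
$s_+$ replaced by $\max\{1, d(\JJ)\}$.
\end{enumerate}
\end{theoremA}

\noi In the setting of \cite{CEL}, where $X$ is non-singular and $H$ is
any very ample divisor, a general projection allows one to take
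$N = 2n+1$. Already the case $p=1$ seems to be new: it bounds the
regularity of a reduced subscheme of $\PP^N$ by a polynomial in its
$s$-invariant. The hypothesis in (ii) cannot be dropped, even for large
$p$ (Example \ref{Necessary}).

One of the two main ingredients is an effective version of Fujita's
theorem \cite{Fujita}, valid on any projective scheme.

\begin{theoremA} \label{EffFujita}
There is an absolute constant $c$ with the following property. Let
$Y \subseteq \PP^M$ be a closed subscheme defined by forms of degree at
most $D$, where $D \ge 2$. Then for every coherent sheaf $\GG$ and every
nef line bundle $P$ on $Y$,
\[ \reg(\GG \otimes P) \ \le \ \reg(\GG) + D^{2^{cM}}. \]
\end{theoremA}

\noi The other ingredient expresses $\overline{\JJ}$ as the quotient of
two ideals whose generators have degree linear in $s$.

For a non-singular subvariety $Z \subseteq \PP^N$ in characteristic zero,
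the argument of Bertram, Ein and Lazarsfeld \cite{BEL} gives
$\reg(\II_Z^p) \le sp + s(\operatorname{codim} Z-1)$. One might therefore
hope for a singly exponential error term in Theorem \ref{Main}, at least
for irreducible varieties or for large $p$. No such bound exists.

\begin{theoremA} \label{Sharp}
There are absolute constants $c' > 0$ and $N_0$ such that for all
integers $N \ge N_0$ and $s \ge 12$ there is a reduced and irreducible
subvariety of $\PP^N$ whose ideal sheaf $\JJ$ has $s(\JJ) = s$ and
satisfies
\[ \min\big\{ d(\JJ^p),\, d\big(\overline{\JJ^p}\big) \big\} \ \ge \ sp + s^{2^{c'N}}
 \quad \text{ for all } p \ge 1. \]
\end{theoremA}

\noi So in this range, and for each $p$, the largest value of
$\reg(\JJ^p) - sp$ among subvarieties of $\PP^N$ with $s$-invariant $s$
is $s^{2^{\Theta(N)}}$. We have not tried to optimize the constants $c$
and $c'$, and we do not determine their best values. Prime ideals with
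generators of doubly exponential degree were constructed by Chistov
\cite{Chistov} and by McCullough and Peeva \cite{MP}. The additional
point in Theorem \ref{Sharp} is that the $s$-invariant stays small.

Finally, uniformity in $\JJ$ restricts the values that the $s$-invariant
can take.

\begin{corollaryA} \label{ACC}
Fix $X \subseteq \PP^N$. The set of $s$-invariants of all non-zero ideal
sheaves on $X$ contains no bounded, strictly increasing, infinite
sequence.
\end{corollaryA}

The paper has four sections. Theorem \ref{EffFujita} is proved in \S1,
and \S2 contains the description of integral closures as quotients. These
are combined in \S3 to give Theorem \ref{Main} and Corollary \ref{ACC}.
The varieties of Theorem \ref{Sharp} are constructed in \S4. The upper
bounds are first proved in positive characteristic; being independent of
the characteristic, they then pass to characteristic zero.

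\section{An effective form of Fujita's vanishing theorem}

This section is devoted to Theorem \ref{EffFujita}. Like Fujita, we argue
by induction on the dimension. The induction becomes effective because
one form of known degree kills the higher cohomology of all ample line
bundles at once.

We begin with a convention used throughout. Given $M \ge 1$ and
$D \ge 2$, the symbol $D^{2^{O(M)}}$ stands for a quantity that is at most
$D^{2^{cM}}$ for an absolute constant $c$. When $M$ and $D$ are understood
we call such a quantity \textit{controlled}. An ideal in a polynomial
ring is controlled if it is generated in controlled degrees, and an ideal
in a quotient ring is controlled if its preimage is. Since
\[ \big(D^{2^{cM}}\big)^{2^{c'M}} \ = \ D^{2^{(c+c')M}}, \]
one may feed controlled data into a bound of this shape, in $O(M)$
variables, any fixed number of times. There is one induction of unbounded
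length below, and there we keep track of the constant.

\begin{lemma} \label{Standard}
Let $S$ be a polynomial ring in $M$ variables over $K$. Let
$\fra, \frb \subseteq S$ be ideals generated in degrees $\le D$, and let
$f \in S$ have degree $\le D$.
\begin{enumerate}
\item[(i).] The ideals $\fra \cap \frb$, $\fra : \frb$ and $\fra : f^\infty$
are controlled. So is the kernel of a $K$-algebra map from a polynomial
ring in $O(M)$ variables to $S/\fra$ given by polynomials of degree $\le D$.
\item[(ii).] If $\fra$ is homogeneous, then its regularity is controlled.
\item[(iii).] If $\fra$ is homogeneous, then the degrees of the irreducible
components of its zero-locus add up to at most $D^M$, and
$(\sqrt{\fra})^{e} \subseteq \fra$ for $e = (D+1)^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dub\'e's theorem \cite{Dube}, $\fra$ has a Gr\"obner basis in degrees
$\le 2(D^2/2+D)^{2^{M-1}}$ for every monomial order. Hence elimination
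ideals are controlled. Intersections, kernels, $\fra : f$ and
$\fra : f^\infty$ are each computed by one elimination after adjoining
variables. We can generate $\frb$ by elements $b_0, \dots, b_k$ of degree
$\le D$ with $k < (D+1)^M$, and then
$\fra : \frb = S \cap (\fra S[t] : \sum b_i t^i)$. This proves (i). For
(ii) one has $\reg \fra \le (2D)^{2^{M-2}}$ when $M \ge 2$, by \cite{CS}.
Statement (iii) consists of B\'ezout's inequality
\cite[Example 12.3.1]{Fulton} and Koll\'ar's Nullstellensatz \cite{Kollar},
the latter applied to the ideal generated by $\fra_{D+1}$.
\end{proof}

Suppose that $K$ has characteristic $\ell > 0$, and let $q = \ell^e$. We
write $\GG^{1/q}$ for the direct image of a coherent sheaf $\GG$ under the
$e$-th iterate of the absolute Frobenius. It has the same cohomology groups
as $\GG$, and $\GG^{1/q} \otimes L = (\GG \otimes L^q)^{1/q}$ for a line
bundle $L$. Part (ii) of the next lemma is a projective version of the
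construction of test elements by Hochster and Huneke \cite[\S 6]{HH}.

\begin{lemma} \label{Projection}
Let $V \subseteq \PP^M$ be a variety of dimension $k \ge 1$ and degree $\delta$.
\begin{enumerate}
\item[(i).] The ideal of $V$ is generated in degrees $(2\delta)^{2^{O(M)}}$.
\item[(ii).] If $\operatorname{char} K = \ell > 0$, then there is a form $f$
of degree $\delta - 1$, non-zero on $V$, such that for every power $q$ of
$\ell$ there is an $\OO_V$-linear map
\[ \phi_q : \OO_V^{1/q} \lra \OO_V(\delta-1) \quad \text{ with } \quad \phi_q(1) = f. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R = K[z_0, \dots, z_M]/I_V$, with fraction field $L$. Choose general
linear forms $x_0, \dots, x_k, y$. Then $R$ is finite over
$A = K[x_0, \dots, x_k]$, and $L$ is separable of degree $\delta$ over the
fraction field $Q$ of $A$, with primitive element $y$. The minimal
polynomial $G$ of $y$ has coefficients in $A$, and is a form of degree
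$\delta$ in the $x_i$ and $y$. Put $f = G'(y) \ne 0$. Since $A$ is normal,
the classical formula for the dual basis of $1, y, \dots, y^{\delta-1}$
shows that $f$ multiplies every element of $L$ integral over $A$ into $A[y]$.

In particular $fz_j = h_j(x,y)$ in $R$, for forms $h_j$ of degree $\delta$.
Let $\fra \subseteq I_V$ be generated by $G$ and the $fz_j - h_j$. The map
$A[y]_f \lra (K[z]/\fra)_f$ is surjective, and its composition with the map
to $R_f$ is injective. Therefore $I_V = \fra : f^\infty$, and (i) follows
from Lemma \ref{Standard}.

For (ii), separability gives $L^{1/q} = Q^{1/q} \otimes_Q L$, so $G$ is also
the minimal polynomial of $y$ over $Q^{1/q}$. The same classical formula,
applied over $A^{1/q}$, yields
\[ f \cdot R^{1/q} \ \subseteq \ \bigoplus_{i < \delta} A^{1/q} y^i. \]
Let $\sigma : A^{1/q} \lra A$ be the $A$-linear retraction that kills all
monomials with a non-integral exponent. It induces an $L$-linear map
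$\sigma \otimes 1 : L^{1/q} \lra L$. Then $a \mapsto (\sigma\otimes 1)(fa)$ is
an $R$-linear map $R^{1/q} \lra A[y] \subseteq R$. It raises degrees by
$\delta - 1$ and sends $1$ to $f$, so it sheafifies to the required $\phi_q$.
\end{proof}

\begin{corollary} \label{Kill}
In the situation of Lemma \ref{Projection}(ii), the map
\[ \cdot f : H^i(V, L) \lra H^i\big(V, L(\delta-1)\big) \]
is zero for every ample line bundle $L$ on $V$ and every $i > 0$.
\end{corollary}

\begin{proof}
It factors through $H^i(V, \OO_V^{1/q} \otimes L) = H^i(V, L^q)$, which
vanishes for $q \gg 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EffFujita}]
Assume first that $K$ has positive characteristic. For a closed subscheme
$Z \subseteq Y$ put
\[ \rho(Z) = \max\{0, \reg(P|_Z)\} \quad \text{ and } \quad
   r(Z) = \max\{1, \reg(\OO_Z)\}. \]

\textit{Step 1.} We claim that every coherent $\OO_Z$-module $\GG$ satisfies
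\begin{equation} \label{Step1}
 \reg(\GG \otimes P) \ \le \ \reg(\GG) + \rho(Z) + M r(Z).
\end{equation}
The argument is standard (cf.\ \cite{Arapura}). Let $r = r(Z)$ and suppose
that $\GG$ is $m$-regular. The kernel of the surjection
$H^0(\GG(m)) \otimes \OO_Z(-m) \lra \GG$ is $(m+r)$-regular, as one sees from
the cohomology sequence and the surjectivity of
$H^0(\GG(m)) \otimes H^0(\OO_Z(r-1)) \lra H^0(\GG(m+r-1))$. Iterating gives a
left resolution of $\GG$ whose $j$-th term is a sum of copies of
$\OO_Z(-m-jr)$. After tensoring with $P$, the $j$-th term is
$(m + jr + \rho(Z))$-regular. Only the terms with $j < M$ contribute to the
higher cohomology, and (\ref{Step1}) follows.

\textit{Step 2.} Suppose that $Z \neq \emptyset$ is defined by an ideal $\fra$
generated by forms of degree $\le E$, with $E \ge 2$. Let $V_1, \dots, V_t$ be
its reduced irreducible components. We claim that
\begin{equation} \label{Step2}
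 \rho(Z) \ \le \ \max_j \rho(V_j) + E^{2^{O(M)}}.
\end{equation}
In this step ``controlled'' refers to $(M,E)$. By Lemmas \ref{Standard} and
\ref{Projection}, the number $t$, the prime ideals $\frp_j$ of the $V_j$ and
the integers $r(V_j)$ are controlled. Moreover
$(\frp_1 \cdots \frp_t)^e \subseteq \fra$ for a controlled $e$. Let $\fra_i$ be
the sum of $\fra$ and the product of the first $i$ of these $te$ prime factors.
Every $\fra_i$ is controlled, and so has controlled regularity. Thus $\OO_Z$ is
filtered with quotients $(\fra_i/\fra_{i+1})^{\sim}$, each of which has
controlled regularity and is a module over some $\OO_{V_j}$. Apply
(\ref{Step1}) on $V_j$ to each quotient. The regularity of an extension is at
most the larger of the regularities of its two terms, so we obtain
(\ref{Step2}).

\textit{Step 3.} Let $V \subseteq Y$ be a variety of dimension $k \ge 1$ and
degree $\delta$. Take $f$ as in Lemma \ref{Projection}, and let
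$Z = V \cap \{f = 0\}$. If $m \ge \delta$ then $P(m-\delta+1)$ is ample. So
Corollary \ref{Kill} and the sequence
\[ 0 \lra P|_V(m-\delta+1) \overset{\cdot f}{\lra} P|_V(m) \lra P|_Z(m) \lra 0 \]
show that $H^i(P|_V(m))$ injects into $H^i(P|_Z(m))$ for $i > 0$. Hence
$\rho(V) \le \max\{\delta + k, \rho(Z)\}$. The scheme $Z$ is defined in degrees
$(2\delta)^{2^{O(M)}}$, and its components have dimension $k-1$ and degree
$\le \delta^2$.

Let $\rho_k(\delta)$ be the supremum of $0$ and the numbers $\rho(V)$, for
subvarieties $V \subseteq Y$ of dimension $k$ and degree $\le \delta$. Then
$\rho_0 = 0$, and by (\ref{Step2}) there is an absolute constant $c_1$ with
\[ \rho_k(\delta) \ \le \ \rho_{k-1}(\delta^2) + (2\delta)^{2^{c_1M}}. \]
Consequently
$\rho_k(\delta) \le k\,\big(2\delta^{2^k}\big)^{2^{c_1M}}$, which is
$(2\delta)^{2^{O(M)}}$ because $k \le M$. The components of $Y$ have degree
$\le D^{M+1}$, so (\ref{Step2}) gives $\rho(Y) = D^{2^{O(M)}}$. Since also
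$r(Y) = D^{2^{O(M)}}$, the theorem follows from (\ref{Step1}).

Now let $K$ have characteristic zero, and let $\GG$ be $m$-regular. Choose flat
models of $Y$, $\GG$ and $P$ over a finitely generated $\ZZ$-subalgebra of $K$.
After localizing that algebra, every geometric closed fibre of $Y$ is defined
in degrees $\le D$, and on it $\GG$ is $m$-regular and $P(1)$ is ample. Apply
the case already proved to $P(1)$ on such a fibre. Semicontinuity then gives
$\reg(\GG \otimes P(1)) \le m + D^{2^{O(M)}}$ over $K$, as required.
\end{proof}

\section{Integral closures as ideal quotients}

Here we show that the integral closure of an ideal is generated in degrees
bounded in terms of the $s$-invariant. The notation is that of the
Introduction, and \textit{in this section $K$ has characteristic $\ell > 0$}.

We recall some facts, for which see \cite[\S1]{CEL} and \cite{HS}. The class
$t\nu^*H - F$ is ample for $t > s(\JJ)$. Ideals with the same integral closure
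have the same $s$-invariant, and $s(\JJ) \le d(\JJ)$. If $\JJ(d)$ is globally
generated, then $n+1$ general sections have no common zero as sections of
$\OO_W(d\nu^*H-F)$, so they generate a reduction of $\JJ$. Finally, the
determinant trick shows that if $\cA \ne 0$ is an ideal and
$g \cA \subseteq \JJ^p \cA$, then $g \in \overline{\JJ^p}$.

\begin{proposition} \label{Auxiliary}
Let $s = s(\JJ)$. There is a non-zero ideal sheaf $\cA \subseteq \OO_X$ such that
\[ \overline{\JJ^p} \cdot \cA \ = \ \JJ^p \cdot \cA \quad \text{ for all } p \ge 0, \]
and such that $d(\cA)$ and $d(\JJ\cA)$ are at most $(n+2)s + n + \delta$. In
particular $\overline{\JJ^p} = (\JJ^p \cA : \cA)$.
\end{proposition}

\begin{proof}
Write $\II_j = \overline{\JJ^j}$, and fix a reduction $\JJ_1$ of $\JJ$ that is
locally generated by $n+1$ elements. The algebra $\bigoplus \II_j$ is finite
over $\bigoplus \JJ_1^j$. So there is a $j_0$ with
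$\II_j = \JJ_1^{j-j_0}\II_{j_0}$ for $j \ge j_0$. Let $q \ge j_0$ be a power of
$\ell$, to be taken large, and let $f$ and $\phi_q$ be given by Lemma
\ref{Projection} for $V = X$. Define ideals $\cA_k \subseteq \OO_X$ by
\[ \cA_k(\delta-1) \ = \ \phi_q\big( \II_{kq}^{1/q} \big). \]
They are non-zero, since $\cA_k(\delta-1)$ contains $f \cdot \JJ^k$. If $g$ is a
local section of $\II_p$ then $g^q\,\II_{kq} \subseteq \II_{(k+p)q}$, and therefore
\begin{equation} \label{Module}
 \II_p \cdot \cA_k \ \subseteq \ \cA_{k+p}.
\end{equation}

Let $\JJ_1^{[q]}$ be the ideal generated by the $q$-th powers of sections of
$\JJ_1$. By the pigeonhole principle $\JJ_1^j = \JJ_1^{[q]}\JJ_1^{j-q}$ for
$j \ge (n+1)q$. For $k \ge n+1$ this applies to $j = (k+1)q - j_0$, and gives
$\II_{(k+1)q} = \JJ_1^{[q]}\,\II_{kq}$. Applying $\phi_q$ we find
\begin{equation} \label{Skoda}
 \cA_{k+1} \ = \ \JJ_1 \cdot \cA_k \quad \text{ for } k \ge n+1.
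\end{equation}
Put $\cA = \cA_{n+1}$. By (\ref{Module}) and (\ref{Skoda}),
\[ \JJ^p\cA \ \subseteq \ \II_p\,\cA \ \subseteq \ \cA_{n+1+p} \ = \ \JJ_1^p\cA
   \ \subseteq \ \JJ^p \cA. \]
This is the first assertion, and it shows too that $\JJ\cA = \cA_{n+2}$.

Now let $k$ be $n+1$ or $n+2$, and put $m = \lfloor ks \rfloor + n + 1$. For
$1 \le i \le n$ the divisor $L_i = (m-i)\nu^*H - kF$ is ample on $W$. Let
$\mathcal{M}$ be the coherent sheaf on $W$ defined by the finite
$\bigoplus \JJ^j$-module $\bigoplus \II_j$. For $j \gg 0$ the sheaf
$\mathcal{M}(-jF)$ has direct image $\II_j$ and no higher direct images. Hence
for $q \gg 0$ Serre vanishing gives
\[ H^i\big(X, \II_{kq}^{1/q}(m-i)\big) \ = \ H^i\big(X, \II_{kq}(q(m-i))\big)
   \ = \ H^i\big(W, \mathcal{M}(qL_i)\big) \ = \ 0. \]
So $\II_{kq}^{1/q}(m)$ is $0$-regular, and therefore globally generated. The same
is then true of its quotient $\cA_k(m+\delta-1)$, whence
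$d(\cA_k) \le ks + n + \delta$.
\end{proof}

\begin{remark} \textbf{(Multiplier and test ideals).}
On a non-singular complex variety one could take for $\cA$ the multiplier ideal
of $\JJ^{n-1}$, using the theorems of Skoda and Nadel \cite[Chapter 9]{PAG}. The
proof above adapts the Skoda theorem for test ideals \cite{HT}, together with the
technique of proving global generation through the regularity of Frobenius
direct images (\cite{Keeler}, \cite{Mustata}). \qed
\end{remark}

From now until the end of \S3, ``controlled'' refers to $(N,D)$ for a number
$D \ge 2\delta$. Let $R$ be the homogeneous coordinate ring of $X$. By Lemmas
\ref{Standard} and \ref{Projection}, the ideal of $X$ and its regularity are
controlled. Hence $R_m = H^0(X, \OO_X(m))$ for all $m$ beyond a controlled bound.
It follows that if $d(\II)$ is controlled, then $\II$ is the sheaf of an ideal of
$R$ generated in one controlled degree. Conversely, the sheaf of a controlled
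homogeneous ideal of $R$ has controlled regularity.

\begin{corollary} \label{Closure}
One has $d\big(\overline{\JJ}\big) = (2\delta s_+)^{2^{O(N)}}$.
\end{corollary}

\begin{proof}
Take $D = 2\delta s_+$. Both $\cA$ and $\JJ\cA$ come from controlled ideals of
$R$. By Lemma \ref{Standard}(i), so does $\overline{\JJ} = (\JJ\cA : \cA)$.
\end{proof}

\section{Uniform regularity bounds}

We now prove Theorem \ref{Main}. As in \cite{CEL} and \cite{Niu1}, the idea is to
apply Fujita's theorem on a blow-up. To keep the number of variables linear in
$N$, we blow up a reduction with $n+1$ generators.

Let $d$ be a controlled integer, and let $g_0, \dots, g_n \in R_d$ generate a
non-zero ideal $I_0$, with sheaf $\JJ_0$. The Rees algebra
\[ B \ = \ R[g_0t, \dots, g_nt] \ = \ \bigoplus_{p \ge 0} I_0^p\, t^p \]
is a quotient of $S = K[x_0, \dots, x_N, T_0, \dots, T_n]$, and the kernel is
controlled by Lemma \ref{Standard}(i). We give $x_i$ bidegree $(1,0)$ and $T_i$
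bidegree $(0,1)$. Thus if $h \in I_0^p$ has degree $m$, then $ht^p$ has bidegree
$(m - dp, p)$. The ring $B$ defines the blow-up
$W_0 = \Bl_{\JJ_0}(X) \subseteq \PP^N \times \PP^n$. Denoting by $F_0$ the
exceptional divisor, and by $H$ the pull-back of the hyperplane class, we have
\[ \OO_{W_0}(1,0) = \OO_{W_0}(H) \quad \text{ and } \quad
   \OO_{W_0}(0,1) = \OO_{W_0}(dH - F_0). \]

\begin{proposition} \label{Core}
Let $\frc = \bigoplus \frc_p t^p \subseteq B$ be a controlled bihomogeneous ideal,
and let $\cC_p \subseteq \OO_X$ be the sheaf of $\frc_p \subseteq R$. Then
\[ \reg(\cC_p) \ \le \ s(\JJ_0)\, p + D^{2^{O(N)}} \quad \text{ for all } p \ge 0. \]
\end{proposition}

\begin{proof}
As an $S$-module, $\frc$ is the quotient of two controlled ideals, so it has
controlled regularity for the total grading. Hence there is a controlled $r$ such
that the minimal bigraded free resolution of $\frc$ involves only summands
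$S(-\alpha,-\beta)$ with $0 \le \alpha, \beta \le r$. Let $\cC$ be the sheaf on
$W_0$ defined by $\frc$. We draw three conclusions from the resolution.

First, its part of degree $p$ in the $T_i$ is a free resolution of $\frc_p(dp)$
over $K[x_0, \dots, x_N]$, with shifts at most $r$. Thus
\begin{equation} \label{Crude}
 \reg(\cC_p) \ \le \ dp + r \quad \text{ for all } p \ge 0.
\end{equation}
Second, if $p \ge r$ then the sheaves $\OO(-\alpha, p-\beta)$ have no higher direct
images on $\PP^N$, and their direct images form the sheafification of that same
resolution. Therefore
\begin{equation} \label{Transfer}
 H^i\big(X, \cC_p(m)\big) \ = \ H^i\big(W_0, \cC(m-dp, p)\big)
 \quad \text{ for } p \ge r \text{ and all } i, m.
\end{equation}
Third, $\cC(m,m)$ has no higher cohomology for $m \ge r$. So $\cC$ is
$(r+n)$-regular with respect to $\OO(1,1)$.

Since $\PP^N \times \PP^n$ is non-singular, general forms of bidegree $(1,1)$ embed
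it in $\PP^M$ with $M = 2(N+n)+1$. The ideal of $W_0$ in $\PP^M$ is the kernel of
the corresponding map $K[z_0, \dots, z_M] \lra B$, so it is controlled. Theorem
\ref{EffFujita} now provides a controlled integer $k \ge r$ such that
\[ H^i\big(W_0, \cC(k,k) \otimes P\big) \ = \ 0 \]
for all $i > 0$ and all nef line bundles $P$ on $W_0$.

Suppose that $p \ge k$ and $m \ge s(\JJ_0)p + k(d+1)$. Then
\[ P \ = \ \OO_{W_0}(m-dp-k,\, p-k) \ = \
   \OO_{W_0}\big( (m - k(d+1))H - (p-k)F_0 \big) \]
is nef. By (\ref{Transfer}), $\cC_p(m)$ has no higher cohomology. Hence
\[ \reg(\cC_p) \ \le \ s(\JJ_0)p + k(d+1) + n + 1 \quad \text{ for } p \ge k. \]
For $p < k$, (\ref{Crude}) gives $\reg(\cC_p) \le dk + r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The first two inequalities in each statement are known. An $m$-regular sheaf
twisted by $m$ is globally generated. And if $\JJ^p(m)$ or $\overline{\JJ^p}(m)$
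is globally generated, then $m\nu^*H - pF$ becomes globally generated on the
normalization of $W$, so that $m \ge sp$.

For the upper bounds, suppose first that $K$ has positive characteristic. We will
prove:
\begin{itemize}
\item[$(*)$] If $d(\JJ)$ is controlled, then $\reg(\JJ^p) - sp$ and
$\reg(\overline{\JJ^p}) - sp$ are controlled.
\end{itemize}
Taking $D = 2\delta\max\{1,d(\JJ)\}$ then gives (iii). Taking $D = 2\delta s_+$ and
applying $(*)$ to $\overline{\JJ}$, as Corollary \ref{Closure} permits, gives (i)
and (ii).

Let $\JJ$ be the sheaf of an ideal $I \subseteq R$ generated in a controlled degree
$d$. Choose $g_0, \dots, g_n \in I_d$ general. Then $\JJ_0$ is a reduction of $\JJ$,
and $s(\JJ_0) = s \le d$. Proposition \ref{Auxiliary}, applied to $\JJ_0$, gives a
non-zero ideal sheaf $\cA$ with
\begin{equation} \label{Key}
 \overline{\JJ^p}\cdot \cA \ = \ \JJ_0^p \cdot \cA \quad \text{ for all } p \ge 0.
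\end{equation}
It is the sheaf of an ideal $\fra \subseteq R$ generated in one controlled degree.

Consider the ordinary powers. The ideals $\fra$ and $I$ are generated by controlled
numbers $\mu_1$ and $\mu_2$ of elements. If $g$ is a local section of $\JJ$, then
$g\cA \subseteq \JJ_0\cA$ by (\ref{Key}), and the determinant trick gives
$g^{\mu_1} \in \JJ_0\JJ^{\mu_1-1}$. So $\JJ^k = \JJ_0\JJ^{k-1}$ for
$k = \mu_1\mu_2$. It follows that $\JJ^{k+p} = \JJ^k\JJ_0^p$ for all $p \ge 0$.
Proposition \ref{Core} applied to $\frc = I^kB$ now bounds the regularity of these
powers as required. For $p < k$ the ideal $I^p$ is controlled, and hence so is
$\reg(\JJ^p)$.

Turning to the integral closures, pick a non-zero form $a$ among the generators of
$\fra$, and set
\[ \frc \ = \ \big( a\,\fra B :_B \fra B \big) \ \cap \ \big( B \cap aR[t] \big). \]
The second ideal on the right is the kernel of $B \lra (R/aR)[t]$. So $\frc$ is
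controlled, by Lemma \ref{Standard}(i). Locally on $X$, the sheaf $\cC_p$ consists
of the products $ag$, with $g \in \OO_X$, such that $ag \in \JJ_0^p$ and
$g\cA \subseteq \JJ_0^p\cA$. The second condition implies the first, since $a$ is a
section of $\cA$. By (\ref{Key}) and the determinant trick, it is equivalent to
$g \in \overline{\JJ^p}$. Thus
\[ \cC_p \ \cong \ \overline{\JJ^p}(-\deg a), \]
and Proposition \ref{Core} completes the proof of $(*)$.

It remains to treat characteristic zero. Statement (ii) follows, after enlarging
$c$, from (iii) and the case $p=1$ of (i). For (i) and (iii), fix $p$ and a
rational number $t$ with $s < t \le s + 1/p$. Let $\mu : V \lra X$ be the normalized
blow-up of $\JJ$, with $\JJ\OO_V = \OO_V(-E)$. Then $t\mu^*H - E$ is ample, and
\begin{equation} \label{ClosureFormula}
 \overline{\JJ^p} \ = \ \OO_X \cap \mu_*\OO_V(-pE).
\end{equation}
Choose models of all these objects over a finitely generated $\ZZ$-subalgebra of
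$K$, and denote restriction to a geometric closed fibre by a prime. After localizing
the base we may assume the following.
\begin{itemize}
\item $X'$ is a variety of dimension $n$ and degree $\delta$, and $V'$ is a normal
variety birational over $X'$, on which $\JJ' \neq 0$ generates $\OO_{V'}(-E')$.
\item The models of $\JJ^p$ and $\overline{\JJ^p}$ are flat, and restrict to
$(\JJ')^p$ and $\overline{(\JJ')^p}$. This is generic flatness and base change,
applied in the second case to (\ref{ClosureFormula}).
\item $t\mu^*H - E$ remains ample and $\JJ(d(\JJ))$ remains globally generated. Thus
$s(\JJ') \le t$ and $d(\JJ') \le d(\JJ)$.
\end{itemize}
By semicontinuity, the regularities over $K$ are at most those on $X'$. Since
$tp \le sp+1$ and $t \le 2s_+$, the bounds on $X'$ imply those on $X$, with a larger
absolute constant $c$.
\end{proof}

\begin{example} \textbf{(Ideals that are not integrally closed).} \label{Necessary}
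Consider, as in \cite[\S2]{CEL}, the ideal $\JJ = (x^2, hxy, y^2)$ on $\PP^3$, where
$h$ is a non-zero form in the two remaining variables. Here $s(\JJ) = 2$. If $L$ is
the line $x = y = 0$, then $(x,y)^{2p}/(x^2,y^2)^p \cong \OO_L(-2p)^{\oplus p}$, and
$\JJ^p/(x^2,y^2)^p$ is the submodule of multiples of $h$. Hence
$d(\JJ^p) \ge 2p + \deg h$ for every $p$. So in Theorem \ref{Main}(iii) the error
cannot be bounded in terms of $s$, however large $p$ may be. \qed
\end{example}

\begin{proof}[Proof of Corollary \ref{ACC}]
Fix $s_0$. By Theorem \ref{Main}(i) there is an integer $d_0$ such that
$\overline{\JJ}(d_0)$ is globally generated whenever $s(\JJ) \le s_0$. Each such
$\JJ$ therefore has the same $s$-invariant as an ideal generated by $n+1$ sections
of $\OO_X(d_0)$. These ideals are the members $\JJ_\tau$ of a family parametrized by
$T = H^0(\OO_X(d_0))^{n+1} \setminus \{0\}$.

Apply generic flatness to the associated graded algebra of the universal ideal. By
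noetherian induction, $T$ is a finite union of locally closed subvarieties over each
of which blowing up commutes with passage to fibres. On each of them the sets
$\{\tau \mid s(\JJ_\tau) < t\}$ are open, because ampleness is an open condition
(cf.\ \cite{Oguiso} for Seshadri constants in families of surfaces). A strictly
increasing sequence of values below $s_0$ would have infinitely many terms attained
on one stratum. This would give a strictly increasing infinite chain of open subsets
of a variety, which is impossible.
\end{proof}

\section{Subvarieties with small $s$-invariant and large regularity}

In this section we prove Theorem \ref{Sharp}. Following the strategy of McCullough
and Peeva \cite{MP}, we turn syzygies of large degree into generators of a weighted
homogeneous prime ideal, and afterwards make the grading standard. Our prime is
different from theirs, because the generators of large degree have to be integral
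over those of small degree.

The input is the following theorem of Bayer and Stillman \cite{BS} on the ideals of
Mayr and Meyer \cite{MM}. There is an absolute constant $c_0$ such that, for all
integers $k \ge 1$ and $e \ge 3$, there are forms
$f_1, \dots, f_r \in K[x] = K[x_1, \dots, x_m]$ of degrees $e_j \le e+2$, with
$r, m \le c_0k$, whose module of syzygies
\[ \Syz \ = \ \ker\Big( \bigoplus_j K[x](-e_j) \lra K[x] \Big) \]
has a minimal generator of degree at least $e^{2^{k-1}}$. Fix such forms, and put
$e_0 = 0$.

We will use the set of exponents
\[ A \ = \ \{0,1,2,4,8,10,11,12\}. \]
One checks at once that $A = 12 - A$, and that:
\begin{itemize}
\item[(a)] each $a \ge 2$ in $A$ is a sum of two non-zero elements of $A$;
\item[(b)] each $a \ne 0, 12$ in $A$ is the average of two distinct elements of $A$;
\item[(c)] $7$ is not a sum of two elements of $A$.
\end{itemize}
Let $P$ be the polynomial ring over $K[x]$ in variables $u_{a,i}$ and $y_j$, where
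$a \in A$, $0 \le i \le r$ and $1 \le j \le r$. Let $\frp$ be the kernel of the
$K[x]$-algebra map
\begin{gather*}
 \psi : P \lra K[x][\lambda_0, \dots, \lambda_r, z], \\
 \psi(u_{a,i}) = \lambda_i z^a, \qquad \psi(y_j) = \lambda_j z^9 + f_j \lambda_0 z^3.
\end{gather*}
The prime $\frp$ is homogeneous for two gradings. The \textit{level} of a monomial is
its degree in the $u$'s and $y$'s. The \textit{weight} is $1$ on the $x$'s, $1+e_i$ on
$u_{a,i}$, and $1 + e_j$ on $y_j$; here $\lambda_i$ has weight $1+e_i$ and $z$ has
weight $0$. Let $\frn \subseteq P$ be the ideal generated by the $u$'s and $y$'s.
Since $9 \notin A$, the images of these variables are linearly independent over
$K[x]$, and so $\frp \subseteq \frn^2$.

\begin{lemma} \label{Reduction}
The ideal $\frp$ has a reduction generated in weights $\le 2e+6$.
\end{lemma}

\begin{proof}
Let $\frq \subseteq \frp$ be generated by the following elements, all of level $2$ and
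of weight $\le 2e+6$:
\begin{gather}
 u_{a,i}u_{b,i'} - u_{a',i}u_{b',i'} \qquad (a+b = a'+b'), \label{R1}\\
 u_{0,i}\,y_j - u_{1,i}u_{8,j} - f_j\,u_{1,i}u_{2,0}, \label{R2}\\
 u_{12,i}\,y_j - u_{10,i}u_{11,j} - f_j\,u_{4,i}u_{11,0}, \label{R3}\\
 y_j^2 - u_{8,j}u_{10,j} - 2f_j\,u_{0,j}u_{12,0} - f_j^2\,u_{2,0}u_{4,0}. \label{R4}
\end{gather}
By (a), (\ref{R1}) and (\ref{R2}), the ring $(P/\frq)[u_{0,i}^{-1}]$ is generated over
$K[x]$ by $u_{0,0}, \dots, u_{0,r}$ and $u_{1,i}$, together with $u_{0,i}^{-1}$. The
images $\lambda_0, \dots, \lambda_r, \lambda_i z$ are algebraically independent over
$K[x]$. Hence $\frp$ and $\frq$ agree after inverting $u_{0,i}$. By the symmetry
$A = 12-A$ and (\ref{R3}), they also agree after inverting $u_{12,i}$.

Next, a prime ideal containing $\frq$ and all the $u_{0,i}$ and $u_{12,i}$ contains
$\frn$. Indeed, by (b) and (\ref{R1}) it contains each $u_{a,i}$, by induction on $a$,
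and then it contains each $y_j$ by (\ref{R4}). So $\frp/\frq$ is killed by a power
$\frn^h$. Since $\frp \subseteq \frn^2$ and $\frq$ is generated in level $2$,
\[ \frn^h \frp \ \subseteq \ \frq \cap \frn^{h+2} \ = \ \frn^h\frq. \]
The determinant trick now shows that $\frp$ is integral over $\frq$.
\end{proof}

\begin{lemma} \label{Syzygy}
Let $\frp_2$ be the part of $\frp$ of level $2$. There is a $K[x]$-linear surjection
$\frp_2 \lra \Syz$ that takes elements of weight $w$ to syzygies of degree $w-2$.
\end{lemma}

\begin{proof}
Given $h \in \frp_2$, let $c_j \in K[x]$ be the coefficient of $u_{4,0}\,y_j$ in $h$. By
(c), the coefficient of $\lambda_0^2z^7$ in $\psi(h)$ is $\sum c_jf_j$. So
$(c_1, \dots, c_r)$ is a syzygy, of the stated degree. Conversely, for any syzygy
$(c_j)$ the element
\[ \sum_j c_j \big( u_{4,0}\,y_j - u_{1,0}u_{12,j} \big) \]
is mapped by $\psi$ to $(\sum c_jf_j)\lambda_0^2z^7 = 0$.
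\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
Given $s \ge 12$, take $e = \lfloor s/2 \rfloor - 3$, so that $e \ge 3$ and
$2e+6 \le s \le e^4$. Let $k$ be the largest integer with $28c_0k + 28 \le N+1$. We
choose $N_0$ and $c'$ so that $k - 4 \ge c'N$ for $N \ge N_0$. Adjoin a variable $v$ of
weight $s$ and level $2$, and put $\frp' = (\frp, v) \subseteq P[v]$. This is a prime
ideal, and by Lemma \ref{Reduction} it has a reduction generated in weights $\le s$.

Let $\frb$ denote either $(\frp')^p$ or its integral closure. It is homogeneous for both
gradings. All its elements have level $\ge 2p$, because the lowest level occurring in a
polynomial defines a valuation. The image of $\frb$ in $(P/\frp)[v]$ is integral over
$(v^p)$, and hence contained in $(v^p)$. So taking the coefficient of $v^{p-1}$ maps the
level $2p$ part of $\frb$ into $\frp_2$. This $K[x]$-linear map is onto, as
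$v^{p-1}\frp_2 \subseteq \frb$.

Suppose that $\frb$ is generated in weights $\le w$. Then so is its level $2p$ part, as
a $K[x]$-module. By Lemma \ref{Syzygy}, $\Syz$ is generated in degrees
$\le w - (p-1)s - 2$. Therefore
\begin{equation} \label{Weight}
 w \ \ge \ (p-1)s + e^{2^{k-1}} \ \ge \ (p-1)s + s^{2^{k-3}} \ \ge \ ps + s^{2^{c'N}}.
\end{equation}

We next make the grading standard, by a variant of the substitutions in \cite{MP} and
\cite{MMM}. Replace each variable of $P[v]$ of weight $w \ge 2$ by a form $G$ of degree
$w$ in three new variables that defines a non-singular plane curve. Keep the variables
of weight $1$. This uses at most $m + 27r + 27 \le N$ variables. Adding further unused
ones, we obtain a graded map from $P[v]$ to a standard graded polynomial ring $\tilde P$
in $N+1$ variables.

Each map $G : \mathbf{A}^3 \lra \mathbf{A}^1$ is flat. The projective closure of any
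geometric fibre is a surface in $\PP^3$ that is non-singular along the plane at infinity.
It therefore has isolated singularities, and so is normal and irreducible. Hence
$P[v] \lra \tilde P$ is flat, with geometrically integral and normal fibres. It follows
that $I = \frp'\tilde P$ is prime, and that $\overline{I^p}$ is the extension of
$\overline{(\frp')^p}$ (see \cite[\S 19.5]{HS}). Flatness also shows that the degrees of
the minimal generators of $\frb\tilde P$ are the weights of those of $\frb$.

Let $\JJ$ be the sheaf of $I$ on $\PP^N$. Then $\JJ^p$ and $\overline{\JJ^p}$ are the
sheaves of the two ideals $\frb \tilde P$. These ideals are extended from the subring
omitting one unused variable, and in particular are saturated. Setting that variable
equal to $1$ shows that if the sheaf of $\frb\tilde P$ twisted by $w$ is globally
generated, then $\frb \tilde P$ is generated in degrees $\le w$. Thus (\ref{Weight})
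gives the asserted lower bounds for $d(\JJ^p)$ and $d(\overline{\JJ^p})$.

Finally, $I$ has a reduction generated in degrees $\le s$, so $s(\JJ) \le s$. On the
other hand $d(\JJ^p) \ge ps$ for all $p$, so $s(\JJ) \ge s$ by Theorem \ref{Main}.
\end{proof}

\end{document}
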